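\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\AS}{\mathcal{AS}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mean}[1]{\left\langle#1\right\rangle}
\newcommand{\case}[1]{\par\medskip\noindent\framebox{#1.}\ }

\title{A Short Proof of the Density Theorems for\\ Zeros of Artin-Schreier $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
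\maketitle

\begin{abstract}
Entin and Pirani computed the 2-level density of zeros for the polynomial family of Artin-Schreier $L$-functions, and the 1-level density for the odd polynomial and ordinary families. We give short proofs of all three theorems, for the same test functions and with an error term $O(1/d)$ that is uniform in the finite field. Dirichlet characters and lattice reduction are replaced by two elementary counting lemmas.
\end{abstract}

\section{Introduction}

Katz and Sarnak \cite{KaSa99} predict that the zeros in a natural family of $L$-functions have the local statistics of eigenvalues in a classical compact group. For Artin-Schreier (A-S) $L$-functions over a fixed finite field, the first results of this kind are due to Entin \cite{Ent12}, who treated the polynomial family. Entin and Pirani \cite{EP23} enlarged the range of his 2-level density theorem and obtained the 1-level densities of the odd polynomial and ordinary families. They identify each family with a family of Dirichlet characters, and bound the off-diagonal terms by counting short vectors in $\F_q[x]$-lattices. In the present work we prove their three theorems directly from the definition of the $L$-functions. For other statistics of these families see \cite{BDFLS12,BDFL16} (mesoscopic distribution of zeros) and \cite{FJL23} (moments).

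Let $q$ be a power of a prime $p>2$, and fix a nontrivial additive character $\psi$ of $\F_p$. To the curve $y^p-y=f(x)$, with $f\in\F_q(x)$, one attaches the $L$-function
\begin{equation}\label{eq:L}
L(u,f,\psi)=\exp\Bigg[\sum_{r\ge1}\frac{u^r}{r}\sum_{\substack{\alpha\in\F_{q^r}\cup\{\infty\}\\ f(\alpha)\ne\infty}}\psi\big(\tr_{q^r/p}f(\alpha)\big)\Bigg],
\end{equation}
where $\tr_{a/b}$ is the trace from $\F_a$ to $\F_b$. The three families are indexed by the degree $d\ge2$ of $f$.

\begin{enumerate}
\item The \emph{polynomial} family $\AS_d^0$, for $(d,p)=1$, consists of all $f=\sum_{k=0}^da_kx^k\in\F_q[x]$ such that $a_d\ne0$ and $a_k=0$ whenever $k$ is a positive multiple of $p$.
\item The \emph{odd polynomial} family $\AS_d^{0,\odd}$, for $(d,2p)=1$, consists of the $f\in\AS_d^0$ with $f(-x)=-f(x)$.
\item For monic squarefree $g\in\F_q[x]$ of degree $d$ or $d-1$, the family $\AS_{d,g}^\ord$ consists of all $f=h/g$ with $h\in\F_q[x]$, $(h,g)=1$ and $\max(\deg h,\deg g)=d$. The \emph{ordinary} family $\AS_d^\ord$ is the disjoint union of these over $g$.
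\end{enumerate}

Put $N=d-1$ for the first two families and $N=2d-2$ for the third. Weil's theorem (\cite{Wei48}; see \cite[\S2]{BDFL16} for this setting) states that for every $f$ in these families
\begin{equation}\label{eq:weil}
L(u,f,\psi)=\prod_{j=1}^N\big(1-q^{1/2}e^{2\pi i\theta_j}u\big),\qquad \theta_j\in\R.
\end{equation}
This is needed to state the theorems, and it is the only arithmetic result that we quote. For a Schwartz function $\Phi$ on $\R$, respectively $\R^2$, the 1-level and 2-level densities are
$$W_1(f,\psi,\Phi)=\sum_{j}\sum_{a\in\Z}\Phi\big(N(\theta_j+a)\big),\qquad
W_2(f,\psi,\Phi)=\sum_{j\ne k}\sum_{a,b\in\Z}\Phi\big(N(\theta_j+a),N(\theta_k+b)\big).$$
Angle brackets denote the uniform average over a family, and $\hat\Phi(\tau)=\int\Phi(t)e^{-2\pi i\tau\cdot t}\dd t$. In the next four statements the implied constant depends only on $\Phi$. In particular it is independent of $q$ and $g$.

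\begin{theorem}[Polynomial family]\label{thm:1}
If $\Phi\in\mathcal S(\R^2)$ and the support of $\hat\Phi(\tau,\sigma)$ lies in $|\tau|+|\sigma|<2-2/p$, then
$$\mean{W_2(f,\psi,\Phi)}_{f\in\AS_d^0}=\iint_{\R^2}\Phi(t,s)\left(1-\left(\frac{\sin\pi(t-s)}{\pi(t-s)}\right)^2\right)\dd t\dd s+O(1/d).$$
\end{theorem}

\begin{theorem}[Odd polynomial family]\label{thm:2}
If $\Phi\in\mathcal S(\R)$ and the support of $\hat\Phi(\tau)$ lies in $|\tau|<1-1/p$, then
$$\mean{W_1(f,\psi,\Phi)}_{f\in\AS_d^{0,\odd}}=\int_\R\Phi(t)\left(1-\frac{\sin2\pi t}{2\pi t}\right)\dd t+O(1/d).$$
\end{theorem}

\begin{theorem}[Ordinary family with fixed denominator]\label{thm:3}
If $\Phi\in\mathcal S(\R)$ and the support of $\hat\Phi(\tau)$ lies in $|\tau|<1$, then for every monic squarefree $g$ of degree $d$ or $d-1$,
$$\mean{W_1(f,\psi,\Phi)}_{f\in\AS_{d,g}^\ord}=\int_\R\Phi(t)\dd t+O(1/d).$$
\end{theorem}

The last estimate is uniform in $g$, so it passes to the union of the families.

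\begin{corollary}[Full ordinary family]
Theorem \ref{thm:3} holds with $\AS_d^\ord$ in place of $\AS_{d,g}^\ord$.
\end{corollary}

\begin{rem}
Letting $d\to\infty$ gives Theorems 1.1--1.3 and Corollary 1.4 of \cite{EP23} (we follow the numbering of the arXiv version). For the ordinary family the argument given there yields the weaker error term $O_\epsilon(d^{\epsilon-1})$.
\end{rem}

As usual, we expand the densities in traces of Frobenius and apply the explicit formula. In the two polynomial families, each term of the resulting sum is encoded by a rational function $F$, and averaging over $f$ kills the term unless certain Taylor coefficients of $F$ vanish. A rational function of bounded degree is determined by an initial segment of its Taylor series, so we only have to count the coefficients that remain free. This one count handles all sizes and signs of the exponents in Theorem \ref{thm:1}. In Theorem \ref{thm:2} the extra relation $F(x)F(-x)=1$ halves the number of free coefficients. In the ordinary family we average over the residues of $f$, which treats both possible degrees of $g$ at once. What remains is to bound from below the rank of the linear map $c\mapsto c'\bmod g$ on polynomials of bounded degree.

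\begin{rem}[Sources of the ideas]
Averaging over the coefficients of $f$ and applying Newton's identities is Entin's method for a single trace \cite[\S5]{Ent12}. The fact about Taylor series is the classical uniqueness of Pad\'e approximants. Its usual consequence, that a congruence between polynomials of small degree is an equality, is applied to products of traces in \cite{Ent13} (for $p>d$) and in part of the range in \cite[\S5]{EP23}. The latter proof works with the ratio of the odd and even parts of a polynomial, which carries the same information as our $F$ in section \ref{sec:odd}. For the ordinary family, the relevance of the condition $g\mid c'$ and of multiplication by $x^p$ was discovered in \cite[\S6]{EP23}. Lemma \ref{lem:rank} below is a variant of the key estimate proved there by lattice reduction. Our proof of it is the familiar stabilization argument for a chain of Krylov subspaces.
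\end{rem}

Section \ref{sec:der} turns the averages over the families into conditions on derivatives, and section \ref{sec:count} contains the two counting lemmas. Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3} are then proved in sections \ref{sec:poly}, \ref{sec:odd} and \ref{sec:ord}, none of which uses the other two.

\section{Reformulation in terms of derivatives}\label{sec:der}

From now on we fix $0<\delta\le1/72$ and assume $d\ge3/\delta$. Implied constants depend only on $\delta$ and $\Phi$. In the proof of each theorem, $\delta$ is chosen small in terms of the support of $\hat\Phi$. A choice that works for the least admissible $p$ works for all larger $p$, so $\delta$ depends only on $\Phi$. For $d<3/\delta$ the theorems are trivial, because the densities are then $O(1)$.

\subsection{The explicit formula}

For $r\in\Z$ put $T_f^r=\sum_je^{2\pi ir\theta_j}$, so that $T_f^0=N$ and $T_f^{-r}=\overline{T_f^r}$. Poisson summation gives
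\begin{align}
W_1(f,\psi,\Phi)&=\frac1N\sum_{r\in\Z}\hat\Phi\left(\frac rN\right)T_f^r,\label{eq:W1}\\
W_2(f,\psi,\Phi)&=\frac1{N^2}\sum_{r,s\in\Z}\hat\Phi\left(\frac rN,\frac sN\right)\big(T_f^rT_f^s-T_f^{r+s}\big).\label{eq:W2}
\end{align}
Write $\psi_q=\psi\circ\tr_{q/p}$. Comparing the logarithms of \eqref{eq:L} and \eqref{eq:weil}, we find that for $r\ne0$
\begin{equation}\label{eq:explicit}
T_f^r=-q^{-|r|/2}\sum_{\substack{\alpha\in\F_{q^{|r|}}\cup\{\infty\}\\ f(\alpha)\ne\infty}}e_f(r,\alpha),
\qquad e_f(r,\alpha)=\psi_q\big(\sgn(r)\tr_{q^{|r|}/q}f(\alpha)\big).
\end{equation}

\subsection{The two polynomial families}

For $r\ne0$ and $\alpha\in\F_{q^{|r|}}$ define
$$c_{r,\alpha}(x)=\prod_{j=0}^{|r|-1}\big(1-\alpha^{q^j}x\big)^{\sgn(r)}\in\F_q(x).$$
We have $c_{r,0}=1$. For $\alpha\ne0$ we have $c_{r,\alpha}=P^{r/\deg P}$, where $P\in\F_q[x]$ is the irreducible polynomial with $P(0)=1$ and $P(1/\alpha)=0$. Unique factorization therefore gives the following.

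\begin{lem}\label{lem:fibres}
Let $F=c_{r,\alpha}c_{s,\beta}$. Then $F=1$ if and only if either $\alpha=\beta=0$, or $r=-s$ and $\alpha,\beta$ are conjugate over $\F_q$. If $F\ne1$, then each of $\alpha,\beta$ is $0$ or the reciprocal of a zero or pole of $F$.
\end{lem}

Let $F\in\F_q(x)$ have Taylor series $1+F_1x+F_2x^2+\cdots$. We call $F$ \emph{flat} if $F'\equiv0\pmod{x^N}$, that is, if
$$F_k=0\quad\text{for all }k\le N\text{ with }p\nmid k.$$

\begin{lem}\label{lem:flat}
\begin{enumerate}
\item[(i)] The average of $\prod_ie_f(r_i,\alpha_i)$ over $\AS_d^0$ is $0$ unless $F=\prod_ic_{r_i,\alpha_i}$ is flat. It is $1$ if $F=1$ and $\sum_ir_i=0$.
\item[(ii)] For $r>0$, the average of $e_f(r,\alpha)$ over $\AS_d^{0,\odd}$ is $0$ unless
$F=c_{r,\alpha}c_{-r,-\alpha}=c_{r,\alpha}(x)/c_{r,\alpha}(-x)$
is flat. It is $1$ if $F=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Factor $F=\prod_\gamma(1-\gamma x)^{\nu_\gamma}$ over $\overline\F_q$ and put $s_k=\sum_\gamma\nu_\gamma\gamma^k\in\F_q$. Then
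$$-xF'/F=\sum_{k\ge1}s_kx^k,\qquad s_{pk}=s_k^p.$$
Hence if $F$ is not flat, there is some $k\le N=d-1$ with $p\nmid k$ and $s_k\ne0$.

In (i) we are averaging $\psi_q\big(a_0\sum_ir_i+\sum_{k\ge1}a_ks_k\big)$. In (ii) we have $s_k=2\tr_{q^r/q}\alpha^k$ for odd $k$ and $s_k=0$ for even $k$, and we are averaging $\psi_q\big(\frac12\sum_{k\ge1}a_ks_k\big)$. In both cases, for $k$ as above the coefficient $a_k$ is uniform on $\F_q$ and independent of the other coefficients, so the average is $0$. If $F=1$ then every $s_k$ vanishes, which gives the remaining assertions.
\end{proof}

\subsection{The ordinary family}

For a monic irreducible $P\in\F_q[x]$ write $|P|=q^{\deg P}$. For $v\in\F_q[x]$, $r>0$ and $\alpha\in\F_{q^r}$ put
$$w(v)=\prod_{P\mid g,\ P\nmid v}\frac1{|P|-1},\qquad C_\alpha(x)=\prod_{i=0}^{r-1}\big(x-\alpha^{q^i}\big)\in\F_q[x].$$

\begin{lem}\label{lem:residues}
For $r>0$ we have $\displaystyle\Big|\mean{T_f^r}_{f\in\AS_{d,g}^\ord}\Big|\le q^{-r/2}\Big(1+\sum_{\alpha\in\F_{q^r}}w(C_\alpha')\Big)$.
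\end{lem}

\begin{proof}
Choose a root $\beta_P\in\F_{|P|}$ of each $P\mid g$, and expand $f$ in partial fractions:
$$f=f_0+\sum_{P\mid g}\ \sum_{j=0}^{\deg P-1}\frac{b_P^{q^j}}{x-\beta_P^{q^j}}.$$
As $f$ runs over the family, $f_0$ runs over the constants (if $\deg g=d$) or the polynomials of degree one (if $\deg g=d-1$), each $b_P$ runs over $\F_{|P|}^\times$, and these parameters are independent. Let $\alpha\in\F_{q^r}$ with $g(\alpha)\ne0$. For a root $\beta$ of $g$ we have $\sum_i(\alpha^{q^i}-\beta)^{-1}=-C_\alpha'(\beta)/C_\alpha(\beta)$, and so
$$\tr_{q^r/q}f(\alpha)=\tr_{q^r/q}f_0(\alpha)-\sum_{P\mid g}\tr_{|P|/q}\left(b_P\frac{C_\alpha'(\beta_P)}{C_\alpha(\beta_P)}\right).$$
Thus the average of $e_f(r,\alpha)$ is a product. The factor coming from $b_P$ is $1$ if $P\mid C_\alpha'$ and $-1/(|P|-1)$ otherwise, and the factor coming from $f_0$ has absolute value at most $1$. Now apply \eqref{eq:explicit}, where $\alpha=\infty$ contributes at most $1$ to the sum.
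\end{proof}

\section{Counting functions with vanishing derivative}\label{sec:count}

The first lemma serves both polynomial families.

\begin{lem}\label{lem:pade}
Let $n_1,n_2\ge0$ and $n=n_1+n_2\le(2-2/p-4\delta)N$. Consider the rational functions $F=A/B$, where $A,B\in\F_q[x]$ satisfy $\deg A\le n_1$, $\deg B\le n_2$ and $A(0)=B(0)=1$.
\begin{enumerate}
\item[(i)] At most $q^{n/2-\delta n}$ of them are flat.
\item[(ii)] If $n=2r$ and $N$ are even, at most $q^{\lfloor(r+1)/2-\delta r\rfloor}$ of them are flat and satisfy $F(x)F(-x)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Such an $F$ is determined by $F_1,\dots,F_n$. Indeed, if $A/B\equiv\tilde A/\tilde B\pmod{x^{n+1}}$, then $A\tilde B-\tilde AB$ is a multiple of $x^{n+1}$ of degree at most $n$, hence zero.

Put $M=\min(n,N)$ and $E=n-M+M/p$. Then $E\le n/2-\delta n$: if $n\le N$ then $E\le n/3$, and otherwise $E-n/2=n/2-(1-1/p)N\le-2\delta N\le-\delta n$. If $F$ is flat, then $F_k$ can be nonzero only for $k>M$ or $p\mid k$. There are at most $E$ such $k$ in $[1,n]$, which proves (i).

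In (ii), for even $k>0$ the coefficient of $x^k$ in $F(x)F(-x)=1$ gives $2F_k=-\sum_{0<j<k}(-1)^jF_jF_{k-j}$. So $F$ is determined by the $F_k$ with $k\le n$ odd. The number of odd $k\le n$ with $k>M$ or $p\mid k$ is at most
$$\frac{n-M}2+\frac{M/p+1}2=\frac{E+1}2\le\frac{r+1}2-\delta r,$$
which proves (ii).
\end{proof}

The second lemma serves the ordinary family.

\begin{lem}\label{lem:rank}
Let $g\in\F_q[x]$ be squarefree of degree $m$, and let $\kappa(n)=\dim_{\F_q}\{c\in\F_q[x]:\deg c<n,\ g\mid c'\}$. For $0\le n\le2m$,
$$\kappa(n)\le\frac n2-\frac{\min(n,2m-n)}6+2.$$
\end{lem}

\begin{proof}
If $n\le m$, then $g\mid c'$ forces $c'=0$, so $\kappa(n)=\lceil n/p\rceil\le n/3+1$.

Let $n>m$. Let $I_k\subset\F_q[x]/g$ be the image under $c\mapsto c'$ of the polynomials of degree less than $k$, so that $\dim I_k=k-\kappa(k)$. The union of the $I_k$ is all of $\F_q[x]/g$, because $(gh)'\equiv g'h\pmod g$ and $g'$ is invertible modulo $g$. Since $(x^pc)'=x^pc'$, we have
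$$I_{k+p}=I_p+x^pI_k.$$
Consequently, if $I_{k+p}=I_k$ then $I_{k+jp}=I_k$ for all $j\ge0$, and $I_k$ is the whole space. So either $\dim I_n=m$, or the chain $I_m\subset I_{m+p}\subset\cdots$ increases strictly as long as the index is at most $n$. In the latter case
$$\dim I_n\ge m-\left\lceil\frac mp\right\rceil+\left\lfloor\frac{n-m}p\right\rfloor\ge m-\frac{2m-n}p-2.$$
In both cases $\kappa(n)\le n-m+(2m-n)/3+2=n/2-(2m-n)/6+2$.
\end{proof}

\section{The polynomial A-S family}\label{sec:poly}

In this section averages are taken over $f\in\AS_d^0$.

\begin{prop}\label{prop:poly}
For nonzero integers $r,s$ we have
\begin{align*}
\mean{T_f^r}&=O\big(2^{-\delta|r|}\big)&&\text{if }|r|\le(2-2/p-4\delta)N,\\
\mean{T_f^rT_f^s}&=|r|\,\one_{r=-s}+O\big(2^{-\delta(|r|+|s|)}\big)&&\text{if }|r|+|s|\le(2-2/p-4\delta)N.
\end{align*}
\end{prop}

\begin{proof}
We begin with the second estimate. Put $n=|r|+|s|$. By \eqref{eq:explicit},
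$$\mean{T_f^rT_f^s}=q^{-n/2}\sum_{\alpha\in\F_{q^{|r|}}}\sum_{\beta\in\F_{q^{|s|}}}\mean{e_f(r,\alpha)e_f(s,\beta)}.$$
We sort the pairs $(\alpha,\beta)$ according to $F=c_{r,\alpha}c_{s,\beta}$. By Lemma \ref{lem:flat}(i), only flat $F$ contribute.

\case{Off-diagonal terms $F\ne1$}
Apply Lemma \ref{lem:pade}(i) with $n_1=\max(r,0)+\max(s,0)$ and $n_2=n-n_1$: there are at most $q^{n/2-\delta n}$ flat $F$. Each has at most $n$ zeros and poles in $\overline\F_q$, so by Lemma \ref{lem:fibres} it comes from at most $(n+1)^2$ pairs. These terms contribute $O\big((n+1)^2q^{-\delta n}\big)$, which is $O(2^{-\delta n})$ since $q\ge3$.

\case{Diagonal terms $F=1$}
If $r\ne-s$, the only such pair is $(0,0)$, which contributes $O(q^{-n/2})$. If $r=-s$, these are the conjugate pairs, and each has average $1$. All but $O(q^{|r|/2})$ elements of $\F_{q^{|r|}}$ lie in no proper subfield containing $\F_q$, and so have exactly $|r|$ conjugates. The contribution is therefore $|r|+O(|r|q^{-|r|/2})$.

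\medskip
This proves the second estimate. For the first, use $F=c_{r,\alpha}$ and $n=|r|$. Now $F=1$ only for $\alpha=0$, and any other flat $F$ comes from at most $n$ values of $\alpha$. Hence $|\mean{T_f^r}|\le q^{-n/2}+nq^{-\delta n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Choose $\delta$ so that $\hat\Phi$ is supported in $|\tau|+|\sigma|\le2-2/p-4\delta$. Average \eqref{eq:W2}, and insert Proposition \ref{prop:poly} and $T_f^0=N$. The errors in the terms $\mean{T_f^rT_f^s}$ add up to $O(1)$ over $rs\ne0$, and to $O(N)$ over $rs=0$. The terms $\mean{T_f^{r+s}}$ with $r+s\ne0$ add up to $O(N)$, since each value of $r+s$ occurs $O(N)$ times. Therefore
\begin{align*}
\mean{W_2(f,\psi,\Phi)}&=\hat\Phi(0,0)+\frac1{N^2}\sum_{r\in\Z}\hat\Phi\left(\frac rN,-\frac rN\right)(|r|-N)+O(1/N)\\
&=\hat\Phi(0,0)-\int_{-1}^1\hat\Phi(\tau,-\tau)(1-|\tau|)\dd\tau+O(1/N).
\end{align*}
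In the last step we replaced a Riemann sum of a Lipschitz function supported in $[-1,1]$ by its integral. The theorem now follows from the definition of $\hat\Phi$ and the identity $\int_{-1}^1(1-|\tau|)e^{-2\pi i\tau y}\dd\tau=\big(\frac{\sin\pi y}{\pi y}\big)^2$.
\end{proof}

\section{The odd polynomial A-S family}\label{sec:odd}

In this section averages are taken over $f\in\AS_d^{0,\odd}$. Note that $N=d-1$ is even.

\begin{prop}\label{prop:odd}
For $1\le r\le(1-1/p-2\delta)N$ we have $\mean{T_f^r}=-\one_{2\mid r}+O(2^{-\delta r})$.
\end{prop}

\begin{proof}
By \eqref{eq:explicit}, $\mean{T_f^r}=-q^{-r/2}\sum_{\alpha\in\F_{q^r}}\mean{e_f(r,\alpha)}$. We sort the $\alpha$ according to $F=c_{r,\alpha}(x)/c_{r,\alpha}(-x)$, which satisfies $F(x)F(-x)=1$. By Lemma \ref{lem:flat}(ii), only flat $F$ contribute.

\case{Off-diagonal terms $F\ne1$}
By Lemma \ref{lem:fibres}, each such $F$ comes from at most $2r$ values of $\alpha$. By Lemma \ref{lem:pade}(ii) with $n_1=n_2=r$, these terms contribute at most $2rq^{\eta}$ in absolute value, where
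$$\eta=\left\lfloor\frac{r+1}2-\delta r\right\rfloor-\frac r2\le\frac12-\delta r.$$
As $2\eta$ is an integer less than $1$, we also have $\eta\le0$. Hence $2rq^\eta\le2r\cdot3^{1/2-\delta r}=O(2^{-\delta r})$.

\case{Diagonal terms $F=1$}
These are the $\alpha$ that are conjugate to $-\alpha$, and each has average $1$. Suppose that such an $\alpha\ne0$ has degree $k$ over $\F_q$. Then $\alpha^{q^j}=-\alpha$ for some $0<j<k$, so $k\mid2j$ and $k=2j$. Since $k\mid r$, it follows that $r$ is even and that either $j=r/2$ or $j\le r/4$. The equation $\alpha^{q^j}=-\alpha$ has exactly $q^j$ solutions, and all of them lie in $\F_{q^{2j}}$. So the number of diagonal terms is $\one_{2\mid r}\,q^{r/2}+O(q^{r/4})$, and they contribute $-\one_{2\mid r}+O(q^{-r/4})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Choose $\delta$ so that $\hat\Phi$ is supported in $|\tau|\le1-1/p-2\delta$. By \eqref{eq:W1}, Proposition \ref{prop:odd} and $T_f^{-r}=\overline{T_f^r}$,
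$$\mean{W_1(f,\psi,\Phi)}=\hat\Phi(0)-\frac1N\sum_{r\in2\Z}\hat\Phi\left(\frac rN\right)+O(1/N)=\hat\Phi(0)-\frac12\int_{-1}^1\hat\Phi(\tau)\dd\tau+O(1/N).$$
It remains to note that $\frac12\int_{-1}^1e^{-2\pi i\tau t}\dd\tau=\frac{\sin2\pi t}{2\pi t}$.
\end{proof}

\section{The ordinary A-S family}\label{sec:ord}

In this section averages are taken over $f\in\AS_{d,g}^\ord$. Put $m=\deg g\in\{d-1,d\}$, so that $N\le2m$ and $\delta m\ge2$.

\begin{prop}\label{prop:ord}
For $1\le r\le(1-12\delta)N$ we have $\mean{T_f^r}=O(2^{-\delta r})$.
\end{prop}

\begin{proof}
Let $S=\sum_Cw(C')$, the sum being over all monic $C\in\F_q[x]$ of degree $r$. Each $C$ equals $C_\alpha$ for at most $r$ values of $\alpha$, so Lemma \ref{lem:residues} gives $|\mean{T_f^r}|\le q^{-r/2}(1+rS)$. It therefore suffices to show that $S=O(q^{r/2-\delta r})$.

\case{The case $r\le m/3$}
At most $q^{r/3}$ of the $C$ have $C'=0$, since these lie in $\F_q[x^p]$. For any other $C$, the prime factors of $g$ that do not divide $C'$ have total degree at least $m-r\ge2r$. As $|P|-1\ge|P|^{1/2}$, this gives $w(C')\le q^{-r}$. Hence $S\le q^{r/3}+1$.

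\case{The case $r>m/3$}
The weight $w(v)$ depends only on $v\bmod g$. The $C$ with a given value of $C'\bmod g$, if there are any, form an affine space of dimension $\kappa(r)$. By the Chinese remainder theorem,
$$S\le q^{\kappa(r)}\sum_{v\bmod g}w(v)=q^{\kappa(r)}\prod_{P\mid g}\left(1+\frac{|P|-1}{|P|-1}\right)=q^{\kappa(r)}\prod_{P\mid g}2.$$
Whatever the value of $q$, at most $2^{1+1/\delta}$ monic polynomials $P$ have $|P|<2^{1/\delta}$, and all others satisfy $2\le|P|^\delta$. So $\prod_{P\mid g}2=O(q^{\delta m})$. Moreover $\min(r,2m-r)\ge24\delta m$, and Lemma \ref{lem:rank} gives $\kappa(r)\le r/2-4\delta m+2\le r/2-3\delta m$. Thus $S=O(q^{r/2-2\delta m})$, which is enough because $r\le2m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Choose $\delta$ so that $\hat\Phi$ is supported in $|\tau|\le1-12\delta$, and average \eqref{eq:W1}. The term $r=0$ equals $\hat\Phi(0)=\int_\R\Phi(t)\dd t$. By Proposition \ref{prop:ord}, the other terms add up to $O(1/N)$.
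\end{proof}

\begin{thebibliography}{BDFLS12}

\bibitem[BDFL16]{BDFL16}
A. Bucur, C. David, B. Feigon and M. Lal\'in, \emph{Statistics for ordinary Artin-Schreier covers and other $p$-rank strata}, Trans. Amer. Math. Soc. \textbf{368} (2016); arXiv:1304.7876.

\bibitem[BDFLS12]{BDFLS12}
A. Bucur, C. David, B. Feigon, M. Lal\'in and K. Sinha, \emph{Distribution of zeta zeroes of Artin-Schreier covers}, Math. Res. Lett. \textbf{19} (2012); arXiv:1111.4701.

\bibitem[Ent12]{Ent12}
A. Entin, \emph{On the distribution of zeroes of Artin-Schreier $L$-functions}, Geom. Funct. Anal. \textbf{22} (2012), 1322--1360; arXiv:1105.5517.

\bibitem[Ent13]{Ent13}
A. Entin, \emph{Artin-Schreier $L$-functions and random unitary matrices}, arXiv:1308.3163.

\bibitem[EP23]{EP23}
A. Entin and N. Pirani, \emph{Local statistics for zeros of Artin-Schreier $L$-functions}, Trans. Amer. Math. Soc. \textbf{376} (2023), 6141--6175; arXiv:2107.02131.

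\bibitem[FJL23]{FJL23}
A. Florea, E. Jones and M. Lal\'in, \emph{Moments of Artin-Schreier $L$-functions}, arXiv:2306.16487.

\bibitem[KS99]{KaSa99}
N. M. Katz and P. Sarnak, \emph{Random matrices, Frobenius eigenvalues, and monodromy}, Amer. Math. Soc. Colloq. Publ. \textbf{45}, 1999.

\bibitem[Wei48]{Wei48}
A. Weil, \emph{On some exponential sums}, Proc. Nat. Acad. Sci. U.S.A. \textbf{34} (1948), 204--207.

\end{thebibliography}

\end{document}
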